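\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\N{{\mathbb N}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bd{{\mathbf d}}
\newcommand\bu{{\mathbf u}}
\newcommand\bv{{\mathbf v}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title[Exact exponents for sums of products]{Descartes' rule of signs, Newton polygons, and exact exponents for sums of products}
\author{Claude}
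\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $t^\epsilon$, how many positive roots and how many Newton polygon vertices a sum of $k$ products of $r$ polynomials with $t$ terms can have, for fixed $r\geq2$ and all $k\geq t^\epsilon$. In one variable the answer is $kt^r$, so Descartes' rule and Newton's rule have the optimal exponent. In two variables the answer for vertices is $kt^{2r/3}$, over every field.
\end{abstract}

\maketitle

\section*{Introduction}

A real polynomial with $t$ terms has fewer than $t$ positive roots, by \emph{Descartes' rule of signs}. Over a valued field, its nonzero roots have fewer than $t$ different valuations, by \emph{Newton's polygon rule}. Baker and Lorscheid \cite{BL} traced both rules to a single inequality for multiplicities over hyperfields.

\medskip

Both rules look only at the expanded polynomial, and this can be very wasteful. A product of $r$ polynomials with $t$ terms may have $t^r$ terms, although it has fewer than $rt$ positive roots. It is natural to hope that much of this saving survives when a few such products are added. Koiran's \emph{real $\tau$-conjecture} \cite{Koiran} made this precise: it predicted a bound polynomial in $krt$ for a sum of $k$ products. The \emph{$\tau$-conjecture for Newton polygons} of Koiran, Portier, Tavenas and Thomass\'e \cite{KPTT} predicted the same for the vertices of the Newton polygon of a polynomial in two variables. Each of them implies that the permanent has no arithmetic circuits of polynomial size.

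\medskip

Frijio \cite{Frijio} has recently disproved both conjectures over $\Q$, by a superpolynomial example. This leaves the question of what the true bounds are. The known upper bounds are $kt^r$, which comes from the two classical rules, and $O(kt^{2r/3})$ for polygons in two variables, which comes from incidence geometry.

\medskip

We show that for fixed $r$, and as soon as $k$ is an arbitrarily small power of $t$, \emph{neither exponent can be lowered}. The result on polygons holds over every field, so the $\tau$-conjecture for Newton polygons fails in every characteristic.

\medskip

The common source of these results is a \emph{selection principle}. From a product of many sparse polynomials, one can keep exactly those terms whose indices satisfy a given Diophantine equation, and the outcome is still a sum of very few products. For Descartes' and Newton's rules we use the equation $b=a^2$. For polygons we use the equation which expresses a partial fraction decomposition.

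\subsection*{Content overview}
Section \ref{sec:main} contains the statements, the deduction of the one-variable result from the selection principle, and a comparison with earlier work. Section \ref{sec:identity} proves an identity for symmetric polynomials, and section \ref{sec:networks} uses it to decompose tensor networks; these two sections adapt Frijio's method to arbitrary fields. The selection principle is proved in section \ref{sec:selection}, and the result on polygons in section \ref{sec:polygons}.

\section{Statement of the main results}\label{sec:main}

\subsection*{Sums of products}
Throughout, $K$ is a field and $[N]=\{0,\dots,N-1\}$. A \emph{term} is a scalar multiple, possibly zero, of a monomial.

\begin{df}
A polynomial $f$ over $K$, in any number of indeterminates, has \emph{type $(k,r,t)$} if it is a sum of at most $k$ products $f_1\cdots f_r$ in which every factor has at most $t$ terms.
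\end{df}

No bound is placed on degrees or coefficients. The type is preserved if we multiply $f$ by a term or substitute terms for the indeterminates.

\subsection*{Descartes' rule and Newton's rule}
A polynomial $f\neq0$ of type $(k,r,t)$ has at most $kt^r$ terms. In one variable, it therefore has fewer than $kt^r$ positive roots if $K=\R$, and its nonzero roots have fewer than $kt^r$ valuations if $K$ is a valued field.

\begin{thmA}\label{thmA}
Let $r\geq2$ and $\epsilon>0$. For all sufficiently large $t$ and all $k\geq t^\epsilon$, the following hold.
\begin{enumerate}
\item There is a nonzero $f\in\R[T]$ of type $(k,r,t)$ with at least $kt^{r-\epsilon}$ distinct positive roots.
\item For every field $K$ with a nontrivial real-valued valuation $v$, extended to an algebraic closure, there is a nonzero $f\in K[T]$ of type $(k,r,t)$ whose roots have at least $kt^{r-\epsilon}$ distinct valuations. If $K$ is complete, then $f$ splits over $K$.
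\end{enumerate}
\end{thmA}

\subsection*{Newton polygons in two variables}
The \emph{Newton polygon} of $f\in K[X,Y]$ is the convex hull of the exponent vectors of its nonzero terms. If $f$ has type $(k,r,t)$ with $r\geq2$, then this polygon has $O(kt^{2r/3})$ vertices \cite{KPTT}. Indeed, every vertex lies in the Minkowski sum of the supports of the factors of one product. One groups these factors into two halves and applies the theorem of \cite{EPRS}: a convexly independent subset of the sum of two planar sets of sizes $m$ and $n$ has $O(m^{2/3}n^{2/3}+m+n)$ points.

This argument ignores the fact that the unwanted points of the Minkowski sums have to cancel. Our main result shows that nothing is lost in the exponent.

\begin{thmA}\label{thmB}
Let $r\geq2$ and $\epsilon>0$. For all sufficiently large $t$, all $k\geq t^\epsilon$ and every field $K$, there is an $f\in K[X,Y]$ of type $(k,r,t)$ whose Newton polygon has at least $kt^{2r/3-\epsilon}$ vertices.
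\end{thmA}

The proof is in section \ref{sec:polygons}.

\begin{rem}
Fix $r\geq2$ and consider any upper bound of the form $Ck^At^B$, where $A$, $B$ and $C$ may depend on $r$. Taking $k=\lceil t^\epsilon\rceil$ and letting $\epsilon$ tend to $0$, we find that $B\geq r$ for positive roots and for valuations, and that $B\geq2r/3$ for vertices.
\end{rem}

\subsection*{The selection principle}

\begin{thmA}\label{thmC}
Let $r\geq2$, $h\geq1$ and $\delta>0$. There is a positive multiple $g$ of $r$ with the following property. Let $\Phi(x_1,\dots,x_g)$ be a polynomial with integer coefficients, where each $x_i$ is a block of $h$ variables, and let $N$ be a power of $2$ that is sufficiently large in terms of $r$, $h$, $\delta$ and $\Phi$. For $i=1,\dots,g$ and $x_i\in[N]^h$, let $m_i(x_i)$ be a term over a field $K$. Assume that for each $i$, at most $s$ monomials occur in the terms $m_i(x_i)$. Then
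\[
 \sum_{\substack{x_1,\dots,x_g\in[N]^h\\ \Phi(x_1,\dots,x_g)=0}} m_1(x_1)\cdots m_g(x_g)
\]
has type $(N^{\delta g},r,s^{g/r})$.
\end{thmA}

Here $\Phi=0$ is an equation in $\Z$, whatever the characteristic of $K$. It is essential that $g$ does not depend on $\Phi$, since the equation used for Theorem \ref{thmB} has degree $g$. We postpone the proof to section \ref{sec:selection} and first deduce Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmA}]
For $c\in K^\times$ and $n\geq1$, put
\[
 P_n(T)=\sum_{a\in[n]}c^{a^2}(-T)^a.
\]
Let $g$ be given by Theorem \ref{thmC} for $h=4$ and $\delta=\epsilon/(2r)$, and let $N$ be the largest power of $2$ with $N^{g/r}\leq t$. Write $x_i=(a_i,b_i,b_i',z_i)$ and $z=z_1+1$, and define
\[
 \Phi=\Big(\sum_{i=1}^g a_iz^{i-1}\Big)^2-\sum_{i=1}^g\big(b_iz^{i-1}+b_i'z^{g+i-1}\big).
\]
Put
\[
 m_i(x_i)=c^{\,b_iN^{i-1}+b_i'N^{g+i-1}}(-T)^{a_iN^{i-1}}\qquad\text{if }z_i=N-1,
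\]
and $m_i(x_i)=0$ otherwise. The solutions that contribute to the sum in Theorem \ref{thmC} are the base $N$ expansions of the pairs $(a,a^2)$ with $a\in[n]$, where $n=N^g$. We may take $s=N$, so $P_n$ has type $(t^{\epsilon/2},r,t)$.

Let $k'=\lfloor kt^{-\epsilon/2}\rfloor$. Then
\[
 f=P_{k'n}(T)=\sum_{j\in[k']}c^{j^2n^2}(-T)^{jn}\,P_n(c^{2jn}T)
\]
has type $(k,r,t)$. Since $n\geq2^{-g}t^r$, its degree $k'n-1$ is at least $kt^{r-\epsilon}$ for large $t$.

For (1), take $c=1/4$. For $j\in[k'n]$ we have
\[
 4^{-j^2}f(4^{2j})=\sum_{a\in[k'n]}(-1)^a4^{-(a-j)^2}.
\]
The summands with $a\neq j$ have total absolute value less than $2/3$, so this number has sign $(-1)^j$. Hence $f$ has $\deg f$ distinct positive roots.

For (2), take $c$ with $v(c)>0$. The points $(a,a^2v(c))$ form a strictly convex chain, so by Newton's polygon rule the $\deg f$ roots of $f$ have distinct valuations. If $K$ is complete, then $f$ factors over $K$ according to the slopes of this chain \cite[Chapter II, \S6]{Neukirch}, and thus into linear factors.
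\end{proof}

\begin{rem}
We have not settled the question in all ranges. We say nothing about bounded $k$, and our threshold for $t$ grows very quickly with $r$. In particular, our results do not exclude bounds that are quasi-polynomial in $krt$. Nor do they give the version of Descartes' rule for systems of equations that is asked for in \cite{BL}.
\end{rem}

\subsubsection*{Short historical account}
That polynomials such as $P_n$ have only real roots is classical; see Hutchinson \cite{Hutchinson}. The two $\tau$-conjectures appear in \cite{Koiran} and \cite{KPTT}, and Hrube\v s \cite{Hrubes} showed that the first implies the second. B\'ilka et al.\ \cite{Bilka} proved that the bound of \cite{EPRS} for two point sets is sharp. This concerns point sets only and does not produce polynomials with many vertices.

\subsection*{Relation to the work of Frijio}
The main theorem of \cite{Frijio} writes a monomial multiple of $\sum_{a<2^n}(-X)^aY^{a^2}$ over $\Q$ with $\log(krt)=O(n/(\log n)^{1/4})$. We owe the following to that paper. Lemma \ref{lem:identity} for $K=\Q$ is its Lemma 3.1, and the kernels in our proof are multiplicative forms of its pair weights. Lemma \ref{lem:reduction} is its Lemma 4.1. The first round of messages in Proposition \ref{prop:equation} is modelled on its interpolation of a square. In characteristic $0$, Theorem \ref{thmA} could also be obtained by reworking Frijio's construction and recounting its monomials. Frijio points to \cite{Claude}, \cite{Gerko} and \cite{OpenAI} for related constructions; we know these only through his account.

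What we add is a proof of the identity that involves no division by integers, the selection principle for equations of arbitrary degree, and the sharp exponents. All the results of \cite{Frijio} that we need are proved below.

\section{An identity for symmetric polynomials}\label{sec:identity}

Let $p(e)$ be the number of partitions of $e$, with $p(0)=1$. The function $p$ is nondecreasing, and for integers $e,c\geq0$ it satisfies
\begin{equation}\label{eq:partitions}
 p(e)\leq\exp(3\sqrt e)\qquad\text{and}\qquad p\big((c+1)^2\big)\geq2^c.
\end{equation}
The first inequality follows from the classical bound $p(e)\leq\exp(\pi\sqrt{2e/3})$. For the second, pad each subset of $\{2,\dots,c+1\}$ with parts equal to $1$.

Think of four arguments as placed at the corners of a rectangle $\left(\begin{smallmatrix}a&b\\ d&c\end{smallmatrix}\right)$. The \emph{row rank} of a function $F(a,b,c,d)$ is the least number of products $U(a,b)U'(c,d)$ with sum $F$. The \emph{column rank} is defined in the same way with products $U(a,d)U'(c,b)$. We use these words also for polynomials in four sets of variables.

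\begin{lemma}\label{lem:identity}
Let $K$ be a field, let $e_0,e_1\geq0$ and let $L=e_0+e_1$. There are $K$-valued functions $F_0,\dots,F_{2L}$ of $a,c\in[p(e_0)]$ and $b,d\in[p(e_1)]$ such that
\[
 \mathbf 1_{a=c}\,\mathbf 1_{b=d}=\sum_{s=0}^{2L}F_s(a,b,c,d),
\]
and such that $F_s$ has row rank at most $(s+1)^2p(s)$ and column rank at most $(s'+1)^2p(s')$, where $s'=2L-s$.
\end{lemma}

\begin{proof}
Let $\ba,\bb,\bc,\bd$ be disjoint sets of $n=L+1$ variables each, and let $z$ be a further variable. Put
\begin{gather*}
 O(x,y)=1-zxy,\\
 C(x,y)=1-z(x+y-xy),\qquad R(x,y)=1-x-y+zxy.
\end{gather*}
Write $O(\ba,\bc)=\prod_{x\in\ba,\,y\in\bc}O(x,y)$, and similarly for $C$ and $R$. Consider
\[
 H=\frac{O(\ba,\bc)\,O(\bb,\bd)\,C(\ba,\bd)\,C(\bb,\bc)\,R(\ba,\bb)\,R(\bc,\bd)}{\prod_x(1-x)^n(1-zx)^n},
\]
where $x$ runs through all $4n$ variables. This is a power series in these variables with coefficients in $K[z]$. In each of its monomials, the degree in $z$ is at most the total degree in the other variables. Hence its part of multidegree $(e_0,e_1,e_0,e_1)$ in $(\ba,\bb,\bc,\bd)$ has the form $\sum_{s=0}^{2L}z^sH_s$.

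We will use the dual Cauchy identity \cite[Chapter I, \S4]{Macdonald}, which holds over $\Z$:
\begin{equation}\label{eq:cauchy}
 \prod_{u\in\bu,\,v\in\bv}(1-zuv)=\sum_\lambda(-z)^{|\lambda|}\,\mathsf m_\lambda(\bu)\,\mathsf e_\lambda(\bv).
\end{equation}
Here $\lambda$ runs through the partitions, and $\mathsf m_\lambda$ and $\mathsf e_\lambda$ are the monomial and elementary symmetric polynomials.

\medskip\noindent\textbf{Step 1: the value at $z=1$.}
At $z=1$, both $C$ and $R$ become $(1-x)(1-y)$, and together they cancel the denominator of $H$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:one}
 \sum_sH_s=(-1)^L\sum_{|\lambda|=e_0,\ |\mu|=e_1}\mathsf m_\lambda(\ba)\,\mathsf m_\mu(\bb)\,\mathsf e_\lambda(\bc)\,\mathsf e_\mu(\bd).
\end{equation}

\medskip\noindent\textbf{Step 2: the row rank.}
Let $\varphi(x)=(1-x)/(1-zx)$. A direct computation gives
\[
 1-zx\varphi(y)=\frac{C(x,y)}{1-zy},\qquad 1-z\varphi(x)\varphi(y)=\frac{(1-z)\,O(x,y)}{(1-zx)(1-zy)}.
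\]
Work in the ring of power series in $z$ and the $4n$ variables, where $1-z$, $1-x$ and $1-zx$ are units. With the lists $\bu=(\ba,\varphi(\bb))$ and $\bv=(\bc,\varphi(\bd))$, we obtain
\[
 H=W(z,\ba,\bb)\,W'(z,\bc,\bd)\prod_{u\in\bu,\,v\in\bv}(1-zuv)
\]
for some power series $W$ and $W'$. By \eqref{eq:cauchy}, it follows that
\[
 H=\sum_\lambda z^{|\lambda|}\,W_\lambda(z,\ba,\bb)\,W'_\lambda(z,\bc,\bd)
\]
for power series $W_\lambda$ and $W'_\lambda$. At most $(s+1)p(s)$ partitions contribute to the coefficient of $z^s$, and each contributes at most $s+1$ products. Taking the part of multidegree $(e_0,e_1)$ in both factors of each product shows that $H_s$ has row rank at most $(s+1)^2p(s)$.

\medskip\noindent\textbf{Step 3: the column rank.}
Replace $z$ by $z^{-1}$ and, simultaneously, every other variable $x$ by $zx$. This fixes $O$ and the denominator of $H$, and it exchanges $C$ with $R$. It therefore has the same effect on $H$ as exchanging $\bb$ with $\bd$. Since $H_s$ has total degree $2L$, we conclude that
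\[
 H_s(\ba,\bb,\bc,\bd)=H_{2L-s}(\ba,\bd,\bc,\bb).
\]
By Step 2, the column rank of $H_s$ is at most $(s'+1)^2p(s')$.

\medskip
For $e\leq n$, the $\mathsf m_\lambda$ with $|\lambda|=e$ are linearly independent over every field, and so are the $\mathsf e_\lambda$. In each of the four sets of variables, choose linear functionals on polynomials that are dual to the family occurring in \eqref{eq:one}. Applying them to $(-1)^LH_s$ gives functions $F_s$ of four partitions, and this does not increase either rank. After numbering the partitions of $e_0$ and of $e_1$, equation \eqref{eq:one} becomes the asserted identity.
\end{proof}

\section{Networks}\label{sec:networks}

Let $V$ be a finite set of \emph{sites}, and let each site $v$ have a finite set $X_v$ of \emph{inputs}.

\begin{df}
A \emph{network of multiplicity $\nu$} on $V$ has $\nu$ edges from $v$ to $v'$ for every ordered pair $(v,v')\in V^2$, loops included. Each edge has a finite set of labels. Each site $v$ has a \emph{table} $A_v$, which is a $K$-valued function of the input $x_v$ and of one label for every end of an edge at $v$. The \emph{value} of the network is the function
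\[
 (x_v)_{v\in V}\ \longmapsto\ \sum_{\ell}\ \prod_{v\in V}A_v(x_v,\ell),
\]
where $\ell$ runs through the labellings of the edges and both ends of an edge receive its label.

The network has \emph{weight at most $E$} if there are integers $e_\alpha\geq0$ with sum at most $E$ such that each edge $\alpha$ has at most $p(e_\alpha)$ labels. A function has \emph{bandwidth $b$} if it is the value of a network of multiplicity $1$ in which every edge has at most $2^b$ labels.
\end{df}

We can always enlarge a label set, by extending the tables by zero.

\begin{lemma}\label{lem:reduction}
Consider a network on $V=W\times W$ of even multiplicity $\nu$, with $M$ edges and weight at most $E$. Its value is a sum of the values of at most $(2E+2)^{3M/2}$ networks on $W$, each of multiplicity $\nu|W|^2/2$, with $M/2$ edges and weight at most $E$. In each of them, the sites are either the rows or the columns of $V$, and the input of a site is the tuple of inputs of that row or column.
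\end{lemma}

\begin{proof}
We may assume that each edge $\alpha$ has exactly $p(e_\alpha)$ labels. Number the edges between any two sites by $1,\dots,\nu$. For $\iota\leq\nu/2$, pair the edge number $\iota$ from $(i,j)$ to $(i',j')$ with the edge number $\iota+\nu/2$ from $(i,j')$ to $(i',j)$. This divides the edges into $M/2$ pairs.

Let the two ends of every edge carry independent labels. For a given pair, call $a,b,c,d$ the labels at the ends $(i,j)$, $(i,j')$, $(i',j')$, $(i',j)$, respectively. These are four different ends even if some of the sites coincide. The value of the network is the sum, over all labels of ends, of the product of the tables and of one factor $\mathbf 1_{a=c}\mathbf 1_{b=d}$ for each pair.

Expand these factors by Lemma \ref{lem:identity}. This gives at most $(2E+1)^{M/2}$ summands, in each of which every pair $\rho$ has an index $s_\rho$ and a complementary index $s'_\rho$. Fix one summand. Since $\sum_\rho(s_\rho+s'_\rho)\leq2E$, one of $\sum s_\rho$ and $\sum s'_\rho$ is at most $E$.

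Suppose that $\sum s_\rho\leq E$. By the bound on its row rank, the function $F_{s_\rho}$ is a sum of at most $(E+1)^2$ functions of the form
\[
 \sum_{\pi\in[p(s_\rho)]}U(a,b,\pi)\,U'(c,d,\pi).
\]
Choose one of these functions for every pair. The ends $a,b$ lie in row $i$ and the ends $c,d$ lie in row $i'$. Attach $U$ to row $i$ and $U'$ to row $i'$, and regard $\pi$ as the label of a new edge from $i$ to $i'$. Define the table of a row as the product of its old tables and of its attached functions, summed over the labels of all old ends in that row. The result is a network on $W$ of weight at most $E$, with $\nu|W|^2/2$ edges for each ordered pair of rows.

If $\sum s'_\rho\leq E$, we argue in the same way with columns, since $a,d$ lie in column $j$ and $c,b$ lie in column $j'$. Altogether we obtain at most $\big((2E+1)(E+1)^2\big)^{M/2}$ networks.
\end{proof}

\begin{prop}\label{prop:network}
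Let $q\geq2$, let $d$ be a power of $2$ and let $V=[q]^d$. A function of bandwidth $b$ on $\prod_{v\in V}X_v$ is a sum of $k$ functions of the form
\[
 \prod_{j\in[q]}B_j\big((x_v)_{v\in V_j}\big),
\]
where $V_0,\dots,V_{q-1}$ are the fibres of a coordinate projection $V\to[q]$, which may depend on the summand, and
\[
 \log_2k\ \leq\ \frac{5\,|V|^2\,b}{\sqrt d}+O_{q,d}\big(\log(b+2)\big).
\]
\end{prop}

\begin{proof}
Replace each edge by $d$ parallel edges that carry $c=\lceil b/d\rceil$ bits each. By \eqref{eq:partitions}, we get a network with $M=d|V|^2$ edges and weight at most $E=M(c+1)^2$.

Apply Lemma \ref{lem:reduction} a total of $\log_2d$ times, passing from $[q]^d$ to $[q]^{d/2}$ and so on down to $[q]$. This is possible because the multiplicity after $j$ steps is divisible by $d/2^j$. We obtain at most $(2E+2)^{3M}$ networks on $[q]$. Each has $M/d=|V|^2$ edges and weight at most $E$, and its sites are the fibres of a coordinate projection.

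The value of such a network is a sum of products of the required form, one for each labelling. By \eqref{eq:partitions} and the Cauchy--Schwarz inequality, the number of labellings is at most
\[
 \exp\Big(3\sqrt{|V|^2E}\Big)=\exp\big(3|V|^2\sqrt d\,(c+1)\big)\leq\exp\big(3|V|^2(b/\sqrt d+2\sqrt d)\big).
\]
The claim follows, since $3/\ln2<5$.
\end{proof}

\section{Proof of the selection principle}\label{sec:selection}

We will apply Proposition \ref{prop:network} twice. The first application uses a very large number of sites, depending on $\Phi$, and removes the cost of checking the equation. The second uses only $g$ sites.

For a tuple $x$ of integers in $[2^w]$ and a set $J\subset[w]$, let $x|_J$ be the collection of the binary digits of all entries of $x$ in the positions $J$.

\begin{prop}\label{prop:equation}
Let $\Phi\in\Z[x_1,\dots,x_n]$, $q\geq2$ and $\eta>0$. There is a positive integer $w_0$ such that the following holds for all sufficiently large multiples $w$ of $w_0$ and all fields $K$. The function $\mathbf 1_{\Phi(x)=0}$ on $[2^w]^n$ is a sum of at most $2^{\eta w}$ functions
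\[
 \prod_{j\in[q]}B_j(x|_{J_j}),
\]
where $J_0,\dots,J_{q-1}$ is a partition of $[w]$ into sets of size $w/q$, which may depend on the summand.
\end{prop}

\begin{proof}
Let $D\geq1$ be an upper bound for the degree of $\Phi$. Choose a power $d$ of $2$ with
\[
 5(nD+D^2)/\sqrt d\ \leq\ \eta/2.
\]
Put $\kappa=q^d$ and $w_0=\kappa^2$, and identify $V=[q]^d$ with $[\kappa]$ in any way. Write $w=\kappa^2u$ and $\beta=2^u$. In this proof, implied constants may depend on $\Phi$ and $\kappa$, but not on $u$.

Expand each entry of $x$ in base $\beta$, as
\[
 x_i=\sum_{v,l\in[\kappa]}x_{i,v,l}\,\beta^{v+\kappa l}.
\]
The input of site $v$ consists of the digits $x_{i,v,l}$ for all $i$ and $l$. We claim that $\mathbf 1_{\Phi(x)=0}$ has bandwidth $(nD+D^2)u+O(1)$.

To see this, put
\[
 h_{i,v}(Z)=\sum_lx_{i,v,l}Z^l,\qquad h_i(Z)=\sum_v\beta^vh_{i,v}(Z),\qquad G=\Phi(h_1,\dots,h_n).
\]
Then $G\in\Z[Z]$ has degree less than $D\kappa$, and $\Phi(x)=G(\beta^\kappa)$. We describe the labels as messages between sites.

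\medskip\noindent\textbf{Round 1: evaluation.}
For each $s\in[D\kappa]$ and each $i$, site $v$ sends the integer $h_{i,v}(s)=O(\beta)$ to site $s\bmod\kappa$. Each edge carries $nD$ such integers. Site $s\bmod\kappa$ can now compute $G(s)=O(\beta^{D\kappa})$ and write it as
\[
 G(s)=\sum_{j\in[D\kappa]}y_{s,j}\,\beta^j.
\]
Here all $y_{s,j}$ lie in $[\beta]$ except the last, which is an integer of size $O(\beta)$.

\medskip\noindent\textbf{Round 2: interpolation.}
Site $s\bmod\kappa$ sends $y_{s,j}$ to site $j\bmod\kappa$. Each edge carries $D^2$ such integers. Let $\Delta=(D\kappa)!$. Site $j\bmod\kappa$ can now compute the polynomial $Y_j=\sum_lY_{j,l}Z^l$ of degree less than $D\kappa$ with $Y_j(s)=\Delta y_{s,j}$ for all $s\in[D\kappa]$. By Lagrange's formula, the $Y_{j,l}$ are integers of size $O(\beta)$.

The polynomials $\Delta G$ and $\sum_j\beta^jY_j$ agree at $D\kappa$ points, so they are equal. With $P=D\kappa+D\kappa^2$, we get
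\[
 \Delta\,\Phi(x)=\sum_{m\in[P]}c_m\beta^m,\qquad\text{where}\qquad c_m=\sum_{j+\kappa l=m}Y_{j,l}=O(\beta).
\]
All indices $j$ in the last sum are congruent to $m$ modulo $\kappa$. Thus $c_m$ is known to site $m\bmod\kappa$.

\medskip\noindent\textbf{Round 3: carries.}
The sum $\sum c_m\beta^m$ vanishes if and only if there are integers $\gamma_0,\dots,\gamma_P$ with
\[
 \gamma_0=\gamma_P=0\qquad\text{and}\qquad c_m+\gamma_m=\beta\gamma_{m+1}\quad\text{for all }m\in[P].
\]
Such integers are unique, and they are of size $O(1)$ because $c_m=O(\beta)$ and $\beta\geq2$. We let every edge carry a candidate for the whole sequence $\gamma$, with $\gamma_0=\gamma_P=0$. This takes $O(1)$ bits.

\medskip
Define the table of site $v$ to be $1$ if the following conditions hold, and $0$ otherwise:
\begin{itemize}
\item its outgoing messages in Rounds 1 and 2 are those prescribed by its input and its incoming messages;
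\item all its edges carry the same sequence $\gamma$;
\item $c_m+\gamma_m=\beta\gamma_{m+1}$ for all $m\equiv v\pmod\kappa$.
\end{itemize}
If $\Phi(x)=0$, exactly one labelling makes all tables equal to $1$. Otherwise there is none. This proves the claim over every field.

By Proposition \ref{prop:network}, our function is a sum of $k$ products with
\[
 \log_2k\ \leq\ \frac{5\kappa^2(nD+D^2)u}{\sqrt d}+O\big(\log(u+2)\big)\ \leq\ \eta w
\]
for large $w$. Each factor depends on the inputs of $\kappa/q$ sites, that is, on $w/q$ binary positions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose a power $d$ of $2$ with $5h/\sqrt d\leq\delta/3$, and put $g=r^d$. We index the blocks $x_i$ by $V=[r]^d$.

Apply Proposition \ref{prop:equation} to $\Phi$, with $n=gh$, $q=g$ and $\eta=\delta/3$. Let $w$ be the least multiple of $w_0$ with $2^w\geq N$, so that $w=\log_2N+O(1)$. Then $\mathbf 1_{\Phi(x)=0}$ is a sum of at most $2^{\delta w/3}$ functions $\prod_{j\in V}B_j(x|_{J_j})$ with $|J_j|=w/g$.

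Now let the input of site $i\in V$ be the whole block $x_i$. Each of these functions then has bandwidth $hw/g$. Indeed, let the edge from $i$ to $j$ carry $x_i|_{J_j}$. The table of site $j$ is $B_j$ of its incoming labels if its outgoing labels agree with $x_j$, and $0$ otherwise.

We apply Proposition \ref{prop:network} with $q=r$ to each of these functions and restrict the inputs to $[N]^h$. This gives
\[
 \mathbf 1_{\Phi(x)=0}=\sum_{l=1}^k\ \prod_{j\in[r]}B_{l,j}\big((x_i)_{i\in V_{l,j}}\big),
\]
where for each $l$ the sets $V_{l,j}$ partition $V$ into $r$ parts of size $g/r$. For large $N$,
\[
 \log_2k\ \leq\ \frac{\delta w}3+\frac{5ghw}{\sqrt d}+O\big(\log(w+2)\big)\ \leq\ \delta g\log_2N.
\]
Multiply by $\prod_im_i(x_i)$ and sum over all $x$. The left hand side becomes the polynomial of the theorem. The right hand side becomes $\sum_l\prod_jf_{l,j}$, where
\[
 f_{l,j}=\sum_{(x_i)_{i\in V_{l,j}}}B_{l,j}\big((x_i)_{i\in V_{l,j}}\big)\prod_{i\in V_{l,j}}m_i(x_i).
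\]
Each $f_{l,j}$ has at most $s^{g/r}$ terms, as required.
\end{proof}

\section{Newton polygons and partial fractions}\label{sec:polygons}

It remains to prove Theorem \ref{thmB}. Call a finite subset of $\R^2$ a \emph{convex chain} if its points have distinct first coordinates and the slopes between consecutive points increase strictly. Every point of a convex chain is a vertex of its convex hull.

We will use points $(\log\rho,\rho)$ with $\rho$ rational, which lie on the graph of the exponential function. Both coordinates split into sums of simple pieces: the first by prime factorization and the second by partial fractions.

\begin{ex}
For $\rho=\frac{7\cdot11}{3\cdot5}=4+\frac13+\frac45$, we have
\[
 (\log\rho,\ \rho-4)=\big(\log\tfrac73,\ \tfrac13\big)+\big(\log\tfrac{11}5,\ \tfrac45\big).
\]
Each summand is described by three integers, two of which can be chosen freely. This ratio is the source of the exponent $2/3$.
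\end{ex}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $g$ be given by Theorem \ref{thmC} for $h=3$ and $\delta=\epsilon/r$, and let $N$ be the largest power of $2$ with $N^{3g/r}\leq t$. We keep $r$, $\epsilon$ and $g$ fixed as $t$ tends to infinity.

\medskip\noindent\textbf{Step 1: the equation.}
By the prime number theorem, there are pairwise disjoint sets $\Pi_1,\dots,\Pi_{2g}$ of primes in the interval $(N/2,N)$, each of size $N^{1-o(1)}$. For $a_i\in\Pi_i$ and $c_i\in\Pi_{g+i}$, put
\[
 \rho=\frac{a_1\cdots a_g}{c_1\cdots c_g}.
\]
Different choices give different numbers $\rho$, by unique factorization. By the Chinese remainder theorem, there are unique integers $u_i\in[c_i]$ and $e$ with
\begin{equation}\label{eq:fractions}
 \rho=e+\frac{u_1}{c_1}+\dots+\frac{u_g}{c_g}.
\end{equation}
Since $0<\rho<2^g$, we have $-g<e<2^g$. Fix the value of $e$ that occurs most often, and let $S$ be the set of the corresponding tuples $x=(x_1,\dots,x_g)$, where $x_i=(a_i,c_i,u_i)\in[N]^3$. Then
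\[
 |S|\ \geq\ N^{2g-o(1)}\ =\ t^{2r/3-o(1)}.
\]
Call $x_i$ \emph{admissible} if $a_i\in\Pi_i$, $c_i\in\Pi_{g+i}$ and $u_i<c_i$. By \eqref{eq:fractions}, $S$ is the set of tuples of admissible blocks at which
\[
 \Phi=\prod_ia_i-e\prod_ic_i-\sum_iu_i\prod_{j\neq i}c_j
\]
vanishes. Only finitely many values of $e$ are possible, so a single threshold for $N$ in Theorem \ref{thmC} works for all of them.

\medskip\noindent\textbf{Step 2: the exponents.}
For admissible $x_i$, put $\xi_i(x_i)=\big(\log(a_i/c_i),\,u_i/c_i\big)\in\R^2$. For $x\in S$ we have
\[
 \xi_1(x_1)+\dots+\xi_g(x_g)=(\log\rho,\ \rho-e).
\]
These $|S|$ points are distinct and lie on the graph of a strictly convex function, so they form a convex chain.

This property is preserved under small perturbations of the finitely many vectors $\xi_i(x_i)$, so we may assume that these vectors are rational. It is also preserved if we multiply all the vectors by a common positive integer and add a common vector to them. Hence we may assume that they lie in $\N^2$.

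Let $m_i(x_i)$ be the monomial in $X$ and $Y$ with exponent vector $\xi_i(x_i)$ if $x_i$ is admissible, and let $m_i(x_i)=0$ otherwise. The polynomial
\[
 f_0=\sum_{x\in S}m_1(x_1)\cdots m_g(x_g)\ \in\ K[X,Y]
\]
is a sum of $|S|$ distinct monomials, whose exponent vectors form a convex chain. By Theorem \ref{thmC} with $s=N^3$, it has type $(N^{\delta g},r,N^{3g/r})$, and hence type $(t^{\epsilon/3},r,t)$.

\medskip\noindent\textbf{Step 3: concatenation.}
Let $k'=\lfloor kt^{-\epsilon/3}\rfloor$, and let $L$ be a positive integer that exceeds the absolute values of all slopes of this chain. For $j\in[k']$, the exponent vectors of $f_0(XY^{2jL},Y)$ form a convex chain whose slopes lie strictly between $(2j-1)L$ and $(2j+1)L$.

Multiply these $k'$ polynomials by Laurent monomials in such a way that, for $j\geq1$, the first point of chain $j$ is the last point of chain $j-1$ plus $\big(1,(2j-1)L\big)$. The union of the chains is then a convex chain. After multiplying everything by one further monomial, we may assume that all the multipliers are ordinary monomials.

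The sum $f$ of the resulting polynomials has type $(k,r,t)$. Its Newton polygon has
\[
 k'\,|S|\ \geq\ \tfrac12\,k\,t^{-\epsilon/3}\,t^{2r/3-o(1)}\ \geq\ k\,t^{2r/3-\epsilon}
\]
vertices for large $t$. None of the thresholds depends on $k$ or on $K$.
\end{proof}

\end{document}
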